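\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\def\cro{{\mbox {\sc cr}}}

\begin{document}

\title{A Short Proof of a Bound on the Crossing Number of Crossing-Critical Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Crossing-Critical Graphs}
\institute{}
\maketitle

\begin{abstract}
A graph is $k$-crossing-critical if it cannot be drawn in the plane with fewer
than $k$ crossings, but deleting any one edge makes such a drawing possible.
Bar\'at and T\'oth showed that these graphs have crossing number at most
$2k+6\sqrt{k}+47$. We give a short, self-contained proof of the stronger bound
$2k+21$. The cycle along which an edge is redrawn is obtained directly from
Euler's formula.
\end{abstract}

\section{Introduction}

Let $\cro(G)$ denote the crossing number of a graph $G$, that is, the smallest
number of crossings with which $G$ can be drawn in the plane. As usual, no edge
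of a drawing passes through a vertex, and each crossing involves exactly two
edges. For a positive integer $k$, we call $G$ {\em $k$-crossing-critical} if
$\cro(G-e)<k\le\cro(G)$ for all edges $e$. Deleting a single edge may save many
crossings, so it is not obvious that $\cro(G)$ is then bounded in terms of $k$.

Richter and Thomassen \cite{RT93} proved that it is at most $2.5k+16$, and they
conjectured the bound $k+O(\sqrt{k})$. Salazar \cite{S00} obtained $2k+35$ for
graphs of minimum degree at least $4$. Ding, Ouyang, Huang and Dong \cite{DOHD}
lowered these two estimates to $2.5k+2.5$ and $2k+8$. Lomel\'{\i} and Salazar
\cite{LS06} obtained $2k+23$ when the number of vertices of degree at least $3$
is large enough in terms of $k$.

The first general bound with leading term $2k$ was $2k+6\sqrt{k}+47$, due to
Bar\'at and T\'oth \cite{BT}. Their proof starts from a lemma on light cycles
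in planar graphs and follows such a cycle through the many cases of a recursive
procedure from \cite{RT93}. It then controls the length of the cycle by an
exchange argument for a specially chosen planarizing set of edges.

Recently, Choi, Gauci, Hlin\v{e}n\'y, Masa\v{r}\'{\i}k and Wesolek \cite{CGHMW}
proved the asymptotically better bound $1.5k+O(1)$. They also gave a shorter
argument for $2k+O(1)$, based on repeated use of the planar separator theorem
and on two random sampling steps. Their additive constants are very large, so
these results do not imply the Bar\'at--T\'oth bound for small $k$.

Here we prove the following, which implies that bound for every $k$.

\begin{theorem}\label{main}
Let $k$ be a positive integer. Every $k$-crossing-critical multigraph $G$
satisfies $\cro(G)\le 2k+21$.
\end{theorem}

The proof needs no recursive procedure, exchange argument, separators or
sampling. We only assume Euler's formula and the usual elementary facts about
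plane graphs.

\medskip

We use the following terminology. The degree of a vertex $u$ in $G$ is $d(u)$.
The {\em skewness} of $G$ is the least number of edges whose deletion leaves a
planar graph. As in \cite{BT}, we consider cycles $C$ in which one vertex $v$
is declared {\em special}. The {\em weight} of such a cycle is
\[
 w(C,v)=\sum_{u\in V(C)\setminus\{v\}}d(u).
\]

\section{The Redrawing Step of Richter and Thomassen}

Richter and Thomassen \cite{RT93} delete an edge of a cycle, draw the remaining
graph optimally, and put the edge back along the rest of the cycle. The next
lemma records the cost of this step in terms of the weight. Its proof is not
new: the comparison with the skewness is made in \cite{BT} and \cite{DOHD}, and
we treat self-crossings of the cycle as in \cite{DOHD}.

\begin{lemma}\label{redraw}
Let $G$ be a simple $k$-crossing-critical graph of skewness $t$, and let $C$ be
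a cycle of $G$ with special vertex $v$. Then
\[
 \cro(G)\le 2k-1-t+w(C,v)/2.
\]
\end{lemma}

\noindent {\bf Proof of Lemma~\ref{redraw}.}
Let $l$ be the length of $C$, let $w=w(C,v)$, and let $e=vx$ be an edge of $C$.
Draw $G-e$ with at most $k-1$ crossings, and suppose that $c$ of them lie on
the path $C-e$. Deleting the edges of $C$, and then one edge at each remaining
crossing, leaves a planar graph. Hence
\begin{equation}\label{skew}
 t\le l+k-1-c.
\end{equation}

Regard the crossings as vertices of degree $4$. In the resulting plane graph,
$C-e$ is a walk from $v$ to $x$, so it contains a path $Q$ from $v$ to $x$.
There are two routes for $e$ running close to $Q$, one on each side. Near an
inner vertex of $Q$ of degree $d$ they make $d-2$ crossings in total, and they
make none elsewhere. Each inner vertex of $Q$ is one of the $c$ crossings or a
non-special vertex of $C$. So the two routes have at most $2c+w-2(l-1)$
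crossings in total. By (\ref{skew}), one of them has at most
\[
 c-l+1+w/2\le k-t+w/2
\]
crossings. Adding the at most $k-1$ old crossings gives the result. $\Box$

\section{Proof of Theorem~\ref{main}}

In view of Lemma~\ref{redraw}, we are looking for a cycle of weight $2t+O(1)$.
Bar\'at and T\'oth \cite{BT} find, in effect, one of weight $2t+O(\sqrt{k})$.

The use of Euler's formula to find light cycles goes back to Lebesgue
\cite{L40}. The difficulty here is that deleting $t$ edges can create vertices
of degree less than $3$. We leave these vertices in place, since the deletion
lowers the sum of the degrees by only $2t$. The main point is the following.
Suppose that every short cycle has at least $j$ vertices of large degree. Then
Euler's formula bounds a $(1-1/j)$-fraction of the sum of the large degrees by
roughly $2t$. On a cycle with exactly $j$ such vertices, at most this fraction
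is left once the largest degree is omitted.

\bigskip

\noindent {\bf Proof of Theorem~\ref{main}.}
We begin with the standard reduction from \cite{RT93}. Fix $k$, and let $G$ be
a counterexample with as few vertices as possible. By minimality it has no
isolated vertex, and by criticality it has no loop and no vertex of degree $1$.
If $e$ and $f$ were parallel edges, then drawing $e$ next to $f$ in an optimal
drawing of $G-e$ would give $\cro(G)\le 2k-2$. So $G$ is simple. If $G$ had a
vertex of degree $2$, then replacing it by an edge between its two neighbors
would preserve both the crossing number and criticality, and give a smaller
counterexample. Thus $G$ is simple and has minimum degree at least $3$.

We use Euler's formula in the following form.

\begin{lemma}\label{euler}
Let $H$ be a planar graph with $n$ vertices and $m$ edges. Suppose that the
edges have nonnegative costs with sum $L$, and that every cycle has total cost
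at least $g>0$. Then $m\le n+2L/g$.
\end{lemma}

\noindent {\bf Proof of Lemma~\ref{euler}.}
This is clear if $H$ is a forest. Otherwise, the boundary of each face of a
plane embedding contains a cycle. An edge lies on at most two faces, so there
are at most $2L/g$ faces. By Euler's formula, there are more than $m-n$. $\Box$

\begin{lemma}\label{cycle}
Every simple graph $G$ of minimum degree at least $3$ and skewness $t$ has a
cycle $C$ with special vertex $v$ such that $w(C,v)\le 2t+45$.
\end{lemma}

\noindent {\bf Proof of Lemma~\ref{cycle}.}
Delete $t$ edges of $G$ to get a planar spanning subgraph $H$, with $n$
vertices and $m$ edges. Degrees always refer to $G$. We have
\begin{equation}\label{sum}
 \sum_{u\in V(G)}\bigl(d(u)-3\bigr)=2t+(2m-3n),
\end{equation}
and all terms on the left are nonnegative. Call a cycle {\em short} if its
length is at most $5$. There are two cases.

\medskip

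\noindent \underline{1.} {\em $G$ has a short cycle.}
Call a vertex {\em big} if its degree is at least $12$, and let $B$ be the set
of big vertices. Choose a short cycle $C$ of $G$ with the fewest big vertices,
say $j$ of them, and let $v$ be a vertex of largest degree on $C$. If $j\le 1$,
then $w(C,v)\le 4\cdot 11=44$. So assume that $j\ge 2$.

Give each edge of $H$ cost $1$, plus $1/j$ for each big endvertex, plus a
further $1$ if both endvertices are big. Then every cycle of $H$ costs at
least $6$. This is clear if the cycle is not short. A short cycle has at least
$j$ big vertices, each on two of its edges, so the terms $1/j$ add up to at
least $2$. This suffices for lengths $4$ and $5$, and a triangle also has an
edge with two big endvertices, since $j\ge 2$.

The simple planar graph $H[B]$ has at most $3|B|$ edges, so the total cost
satisfies $L\le m+\sum_{u\in B}(d(u)/j+3)$. Lemma~\ref{euler} gives
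$3m\le 3n+L$, and therefore
\[
 2m-3n\le\sum_{u\in B}\bigl(d(u)/j+3\bigr).
\]
Substitute this into (\ref{sum}) and drop the vertices outside $B$. We get
\begin{equation}\label{big}
 \sum_{u\in B}\bigl((1-1/j)\,d(u)-6\bigr)\le 2t.
\end{equation}
Each term of (\ref{big}) is nonnegative, as $j\ge 2$ and $d(u)\ge 12$. So we
may keep only the $j$ big vertices of $C$. If $S$ is the sum of their degrees,
this gives $(1-1/j)S\le 2t+6j$. Since $d(v)\ge S/j$, and $C$ has at most $5-j$
vertices that are not big,
\[
 w(C,v)\le(1-1/j)S+11(5-j)\le 2t+55-5j\le 2t+45.
\]

\medskip

\noindent \underline{2.} {\em $G$ has no short cycle.}
Let $C$ be a shortest cycle of $G$, of length $g\ge 6$, and let $v$ be any of
its vertices. Lemma~\ref{euler} with unit costs gives $m\le gn/(g-2)$, so
\[
 2m-3n\le-\frac{n}{g-2}\,(g-6)\le-3(g-6).
\]
The second inequality is trivial for $g=6$. For $g\ge 7$ it follows from the
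usual Moore count. Indeed, let $r=\lfloor(g-1)/2\rfloor\ge 3$. The paths of
length at most $r$ from a fixed vertex of $G$ end at distinct vertices, so
\[
 n\ge 1+3(1+2+\dots+2^{r-1})=3\cdot 2^r-2\ge 6r\ge 3(g-2).
\]
Now (\ref{sum}) yields
\[
 w(C,v)\le 3(g-1)+\sum_{u\in V(G)}\bigl(d(u)-3\bigr)
 \le 3(g-1)+2t-3(g-6)=2t+15,
\]
and Lemma~\ref{cycle} is proved. $\Box$

\medskip

To complete the proof of Theorem~\ref{main}, apply Lemma~\ref{redraw} to the
cycle given by Lemma~\ref{cycle}. We obtain
\[
 \cro(G)\le 2k-1-t+(2t+45)/2=2k+21.5.
\]
Since $\cro(G)$ is an integer, it is at most $2k+21$, contrary to the choice
of $G$. $\Box$

\section*{Notations}

For reference, these are the main symbols of the proof.

\medskip

$k$: the criticality parameter of $G$.

$t$: the skewness of $G$.

$n$, $m$: the numbers of vertices and edges of the planar graph $H$.

$w(C,v)$: the sum of the degrees in $G$ of the vertices of $C$ other than $v$.

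$B$: the set of vertices of degree at least $12$ in $G$.

$j$: the least number of vertices of $B$ on a cycle of $G$ of length at
most $5$.

\end{document}
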